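\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ls}{\ell_{\mathrm{small}}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Cocovers at Every Level]{Cocovers at Every Level in the\\ Double Affine Bruhat Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We determine the cocovers and covers of every element of the double affine Weyl group, with no condition on its level, its regularity or the root system. They correspond to the extreme rays of two cones of roots. In untwisted type, an element of level $l$ has at most $\min(|l|+1,3)\,|\Phi_{\fin}|$ of each, and this is the exact maximum when $\Phi_{\fin}$ is simply laced. For a general Kac--Moody root datum, we show that the Bruhat preorder on the whole group is a partial order exactly when the Cartan matrix is symmetrizable, and that the extreme ray classification can fail in indefinite type.

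\section{Introduction}

An affine Weyl group $W_{\aff}$ acts on its coweight lattice $X$, and we can form the group $\hW=X\rtimes W_{\aff}$. Restricting the translations to the Tits cone $\T$ gives the double affine Weyl semigroup $W$. Braverman, Kazhdan, and Patnaik \cite{BKP} defined a preorder on $W$ by placing $s_\alpha x$ below $x$ whenever the double affine root $\alpha$ lies in
\[
\Gamma_x=\{\alpha>0 : x^{-1}(\alpha)<0\}.
\]
Muthiah \cite{M} proved that this is a partial order. Muthiah and Orr \cite{MO} proved that it is compatible with an integer length function, and graded by it in simply laced type.

Following work of Lam and Shimozono \cite{LS} and Mili\'cevi\'c \cite{Mi} on $W_{\aff}$, Welch \cite{W} sorted the cocovers of $x\in W$ into four families described by the quantum Bruhat graph. Her theorem assumes that the finite root system $\Phi_{\fin}$ is simply laced, that $x$ has positive level, and that the dominant weight of $x$ pairs to more than $2$ with every simple root. Without the last assumption, she showed that each cocover comes from a corner of a planar slice of $\Gamma_x$, although not every corner gives a cocover. She deduced that $x$ has finitely many cocovers and that intervals are finite.

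Schremmer \cite{S} later removed the regularity assumption for $W_{\aff}$. Philippe \cite{P} proved gradedness and classified the covers in $W$ for every Kac--Moody type, and H\'ebert and Philippe \cite{HP} extended the finiteness results. These results stay inside the Tits cone. The preorder makes sense on all of $\hW$, and Philippe raised the problem of understanding it there, noting that it might not be antisymmetric \cite[Introduction and \S1.1]{P}. In affine type, inversion exchanges positive and negative levels, so the missing case is level zero, the setting of Cherednik's double affine Hecke algebra.

Our first result drops all three of Welch's hypotheses and replaces her corner condition with one that is both necessary and sufficient. Put $\Gamma_x^+=\{\alpha>0: x^{-1}(\alpha)>0\}$. Call an element of a set of roots \textbf{extreme} if it is not a nonnegative linear combination of finitely many other elements of the set.

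\begin{thm}(Theorem \ref{thm:class} below)
Let $W_{\aff}$ be of any affine type, twisted or untwisted. Let $x\in\hW$ be arbitrary and let $\alpha$ be a positive double affine root. Then $s_\alpha x$ is a cocover of $x$ if and only if $\alpha$ is an extreme element of $\Gamma_x$. It is a cover of $x$ if and only if $\alpha$ is an extreme element of $\Gamma_x^+$.
\end{thm}

The model for this statement is a theorem of Dyer for Coxeter groups \cite[Prop.~1.4]{D2}. At nonzero level it could also be deduced from \cite{MO} and \cite{P} together with our Lemma \ref{lem:extreme}. Level zero behaves differently, since covers no longer generate the order there. For regular elements of level zero we again find four families, now governed by the quantum Bruhat graph of $W_{\fin}$ (Corollary \ref{cor:qbg}).

Our second result replaces finiteness with a sharp count. The corresponding upper bound for $W_{\aff}$ is $|\Phi_{\fin}|$, which Barkley and Gaetz \cite[Prop.~2.2]{BG} derived from Dyer's theorem.

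\begin{thm}(Theorem \ref{thm:count} below)
In untwisted type, an element of level $l$ has at most $\min(|l|+1,3)\,|\Phi_{\fin}|$ cocovers and at most that many covers. If $\Phi_{\fin}$ is simply laced, both bounds are attained at every level. Otherwise neither is attained at any nonzero level.
\end{thm}

The same analysis gives the correct order of growth for intervals.

\begin{thm}(Theorem \ref{thm:int} below)
In untwisted type, with $\Phi_{\fin}$ of rank $n$, an interval $[y,x]$ is infinite exactly when $x$ has level zero and $y\notin W_{\aff}xW_{\aff}$. The largest interval of positive level and length at most $d$ has $\Theta(d^{3n+1})$ elements.
\end{thm}

Finally, one can ask for the first theorem in every Kac--Moody type. We settle the question of antisymmetry and show that only one direction of the classification survives.

\begin{thm}(Proposition \ref{prop:general} and Theorems \ref{thm:sym} and \ref{thm:counter} below)
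For a Kac--Moody root datum, the Bruhat preorder on $\hW$ is a partial order if and only if the Cartan matrix is symmetrizable. In that case every cocover of $x$ comes from an extreme element of $\Gamma_x$. The converse holds when the weight of $x$ lies in $\pm\T$, but it fails in general, even for a symmetric matrix of size $4$.
\end{thm}

Apart from standard facts on root systems, the only result we quote is the length formula of Muthiah and Orr (Theorem \ref{thm:MO}).

\section{Background}

Let $A=(a_{ih})$ be a generalized Cartan matrix. Let $X$ be a lattice with linearly independent simple coroots $\alpha_i^\vee\in X$ and linearly independent simple roots $\alpha_i$ in its dual, so that $\pr{\alpha_i^\vee}{\alpha_h}=a_{ih}$. Write $W_0$ for the Weyl group and $\Phi_0$ for the set of real roots. The \textbf{Tits cone} $\T\subset X$ is the set of $W_0$-translates of dominant elements. It is convex \cite[Prop.~3.12]{K}. We put
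\[
\hW=X\rtimes W_0=\{X^\zeta w\},\qquad W=\T\rtimes W_0,
\]
and we call $\zeta$ the \textbf{weight} of $X^\zeta w$. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ if not.

When $A$ is of affine type, we write $W_{\aff}$ for $W_0$ and $\delta$ for the minimal positive imaginary root. The \textbf{level} of $X^\zeta w$ is $\pr\zeta\delta$. Weights of positive level lie in $\T$ \cite[Prop.~5.8(b)]{K}, and $\Phi_0+r_0\delta=\Phi_0$ for some $r_0\in\{1,2,3\}$ \cite[Prop.~6.3]{K}.

In untwisted type, $\Phi_0=\Phi_{\fin}+\Z\delta$ with $\Phi_{\fin}$ irreducible of rank $n$. The elements of $W_{\aff}$ are the $Y^\lambda\bar w$, with $\lambda$ in the finite coroot lattice and $\bar w\in W_{\fin}$, and
\[
Y^\lambda\bar w(\nu+r\delta)=\bar w\nu+(r-\pr{\lambda}{\bar w\nu})\delta,\qquad s_{\nu+r\delta}=Y^{-r\nu^\vee}s_\nu .
\]
In this case we assume, as usual, that $X$ contains an element $\Lambda_0$ with $\pr{\Lambda_0}{\nu+r\delta}=r$.

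\subsection{Roots and Reflections}

Let $\Phi=\Phi_0+\Z\pi$. Order its real span lexicographically in the basis consisting of $\pi$ followed by the simple roots. Thus $\gamma+j\pi>0$ when $j>0$, or when $j=0$ and $\gamma>0$. The action of $\hW$ and the reflections are
\[
X^\zeta w(\gamma+j\pi)=w\gamma+(j-\pr{\zeta}{w\gamma})\pi,\qquad s_{\gamma+j\pi}=X^{-j\gamma^\vee}s_\gamma .
\]
We have $xs_\alpha x^{-1}=s_{x\alpha}$ and $s_\alpha\beta=\beta-\pr{\alpha^\vee}{\beta}\alpha$, where the pairing ignores $\pi$.

Fix $x=X^\zeta w$. We write roots as $\alpha=-\gamma+j\pi$ and put $k=\pr\zeta\gamma-j$. Both $j=j(\alpha)$ and $k=k(\alpha)$ are linear functions of $\alpha$, and
\begin{equation}\label{eq:step}
-x^{-1}\alpha=w^{-1}\gamma+k\pi,\qquad s_\alpha x=X^{\zeta-k\gamma^\vee}s_\gamma w .
\end{equation}
Therefore
\begin{equation}\label{eq:Gamma}
\alpha\in\Gamma_x\iff j,k\ge0,\quad \gamma<0\text{ if }j=0,\quad w^{-1}\gamma>0\text{ if }k=0 .
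\end{equation}
We call $\alpha\in\Gamma_x$ \textbf{outer} if $jk=0$ and \textbf{interior} otherwise. The \textbf{length difference set} of \cite{MO,W} is
\[
L_{x,\alpha}=\{\beta\in\Gamma_x : \beta'\in\Gamma_x\},\qquad\text{where }\beta'=-s_\alpha\beta .
\]
It contains $\alpha$. For $\beta\in L_{x,\alpha}$, the sum $\beta+\beta'=\pr{\alpha^\vee}{\beta}\alpha$ is a positive multiple of $\alpha$.

We will often use \textbf{inversion}. The linear map $\beta\mapsto\beta^*=-x^{-1}\beta$ sends $\Gamma_x$ onto $\Gamma_{x^{-1}}$ and exchanges $j$ with $k$. It sends $L_{x,\alpha}$ onto $L_{x^{-1},\alpha^*}$, and $(s_\alpha x)^{-1}=s_{\alpha^*}x^{-1}$. The weight of $x^{-1}$ is $-w^{-1}\zeta$.

\subsection{Length Function}

Let $\Inv(w^{-1})=\{\eta\in\Phi_0:\eta>0,\ w^{-1}\eta<0\}$. The \textbf{small length} of \cite{M} makes sense for every $x=X^\zeta w\in\hW$:
\[
\ls(x)=\sum_{\eta\in\Inv(w^{-1})}\bigl([\pr\zeta\eta\le0]-[\pr\zeta\eta>0]\bigr).
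\]
The substitution $\eta\mapsto-w^{-1}\eta$ shows that $\ls(x^{-1})=\ls(x)$. Fix $\rho$ with $\pr{\alpha_i^\vee}{\rho}=1$ for all $i$. For $x\in W$, let $\zeta_+$ be the dominant translate of $\zeta$, and put $\ell(x)=\pr{\zeta_+}{2\rho}+\ls(x)$.

If $x\in W$ and $\alpha\in\Gamma_x$, then $s_\alpha x\in W$, because its weight lies on the segment from $\zeta$ to $s_\gamma\zeta$. The next result holds for every $A$. The conventions of \cite{MO} differ from ours by inversion.

\begin{thm}[{\cite[Thm.~3.7]{MO}}]\label{thm:MO}
If $x\in W$ and $\alpha\in\Gamma_x$, then $\ell(x)-\ell(s_\alpha x)=|L_{x,\alpha}|$.
\end{thm}

Outside the Tits cone we need a substitute. Let $R$ be the set of $\eta\in\Phi_0$ such that $\pr\zeta\eta>0$, or $\pr\zeta\eta=0$ and $\eta<0$. These are the positive roots for a total order on the vector space $\R\Phi_0$. The definition of $\ls$ can be rewritten as
\begin{equation}\label{eq:small}
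\ls(X^\zeta w)=\sum_{\eta\in R}\bigl([w^{-1}\eta>0]-[\eta>0]\bigr).
\end{equation}
If $\zeta=v\xi$ with $\xi$ regular and dominant, then $R=v\Phi_0^+$, and we recover a formula from \cite{W}:
\begin{equation}\label{eq:regular}
\ell(vX^\xi u^{-1})=\pr{\xi}{2\rho}+\ell(v)-\ell(u)\qquad(u,v\in W_0).
\end{equation}
The sum \eqref{eq:small} is a twisted length in the sense of Dyer \cite{D1}, and the following lemma adapts a computation from that setting.

\begin{lem}\label{lem:outer}
If $x\in\hW$ and $\alpha\in\Gamma_x$ is outer, then $\ls(x)-\ls(s_\alpha x)=|L_{x,\alpha}|$. In particular, $L_{x,\alpha}$ is finite.
\end{lem}

\begin{proof}
By inversion we may assume $k=0$. Then $s_\alpha x=X^\zeta s_\gamma w$, and every element of $L_{x,\alpha}$ also has $k=0$. The elements of $\Gamma_x$ with $k=0$ are the roots $-\eta+\pr\zeta\eta\pi$ with $\eta\in R\cap w\Phi_0^+$.

Put $\eta'=-s_\gamma\eta$, and let $F$ be the finite set of $\eta$ with $\eta,\eta'\in w\Phi_0^+$. Then $|L_{x,\alpha}|$ is the number of $\eta\in F$ with $\eta,\eta'\in R$. By \eqref{eq:small},
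\[
\ls(x)-\ls(s_\alpha x)=|F\cap R|-|F\setminus R|.
\]
For $\eta\in F$, the sum $\eta+\eta'$ is a positive multiple of $\gamma\in R$, so at least one of $\eta,\eta'$ lies in $R$. Pairs with exactly one member in $R$ cancel, which leaves $|L_{x,\alpha}|$.
\end{proof}

\subsection{Bruhat Order}

A \textbf{step} leads from $x$ to $s_\alpha x$, where $\alpha\in\Gamma_x$. We write $y\le x$ if some sequence of steps leads from $x$ to $y$. Inversion preserves this preorder. When it is a partial order, $y$ is a \textbf{cocover} of $x$, and $x$ is a \textbf{cover} of $y$, if $y<x$ and nothing lies strictly between them. A cocover is always reached in one step.

\begin{lem}\label{lem:two}
If $\gamma\in\Phi_0$ and $m$ is an integer with $2\le m\le\pr\zeta\gamma-2$, then two steps lead from $X^\zeta w$ to $X^{\zeta-m\gamma^\vee}w$.
\end{lem}

\begin{proof}
Apply \eqref{eq:step} with $k=1$ and then with $k=m-1$. Both times $j,k>0$.
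\end{proof}

Suppose that $A$ is symmetrizable, as it is in affine type. Then $X\otimes\R$ has a $W_0$-invariant symmetric form such that $(\gamma^\vee,\gamma^\vee)>0$ and $2(\zeta,\gamma^\vee)=(\gamma^\vee,\gamma^\vee)\pr\zeta\gamma$ for $\gamma\in\Phi_0$ \cite[\S2.1 and Prop.~3.9]{K}. Define the \textbf{norm} of $X^\zeta w$ to be $(\zeta,\zeta)$.

\begin{prop}\label{prop:order}
Let $A$ be symmetrizable. An interior step lowers the norm. An outer step preserves the norm and lowers $\ls$. Hence $\le$ is a partial order on $\hW$.
\end{prop}

\begin{proof}
Since $\pr\zeta\gamma=j+k$, we have
$(\zeta-k\gamma^\vee,\zeta-k\gamma^\vee)=(\zeta,\zeta)-jk(\gamma^\vee,\gamma^\vee)$.
Now use Lemma \ref{lem:outer}.
\end{proof}

\section{Classifying Cocovers by Extreme Roots}

\subsection{Classification}

\begin{thm}\label{thm:class}
Let $A$ be of affine type, let $x\in\hW$, and let $\alpha\in\Phi$ be positive. Then $s_\alpha x$ is a cocover of $x$ if and only if $\alpha$ is an extreme element of $\Gamma_x$. It is a cover of $x$ if and only if $\alpha$ is an extreme element of $\Gamma_x^+$.
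\end{thm}

The proof rests on two lemmas, both valid for every $A$.

\begin{lem}\label{lem:extreme}
Let $\Gamma$ be $\Gamma_x$ or $\Gamma_x^+$. A root $\alpha\in\Gamma$ is extreme if and only if there is no $\beta\in\Gamma\setminus\{\alpha\}$ with $-s_\alpha\beta\in\Gamma$.
\end{lem}

\begin{proof}
If such a $\beta$ exists, then $\alpha$ is a positive multiple of $\beta+(-s_\alpha\beta)$, so it is not extreme.

Suppose that no such $\beta$ exists, but that $\alpha$ is a positive combination of roots in $\Gamma\setminus\{\alpha\}$. The set $\Gamma$ consists of the roots that are positive for each of two total orders $<_1,<_2$ on the vector space $\R\Phi$. So each $\beta$ in the combination satisfies $s_\alpha\beta>_i0$ for some $i$. Choose such an $i$ for each term, and group the terms accordingly as $\alpha=B_1+B_2$. For $i=1,2$ we get
\[
0\le_i s_\alpha B_i=B_i-\pr{\alpha^\vee}{B_i}\alpha\le_i\bigl(1-\pr{\alpha^\vee}{B_i}\bigr)\alpha .
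\]
The first inequality is strict if $B_i\ne0$, and the second is strict if $B_{3-i}\neq0$. Hence $\pr{\alpha^\vee}{B_i}<1$ for both $i$. This contradicts $\pr{\alpha^\vee}{\alpha}=2$.
\end{proof}

The next lemma refines a step inside a dihedral subgroup, as one does for Coxeter groups and as in \cite{MO}. The additional difficulty here is that $L_{x,\alpha}$ may be infinite.

\begin{lem}\label{lem:three}
If $\alpha\in\Gamma_x$ and $L_{x,\alpha}\ne\{\alpha\}$, then three steps lead from $x$ to $y=s_\alpha x$.
\end{lem}

\begin{proof}
Suppose not, and write $L=L_{x,\alpha}$. For each $\beta\in L$ there is a step from $x$ to $s_\beta x$. There is also a step from $s_\beta y$ to $y$, because $(s_\beta y)^{-1}\beta=x^{-1}\beta'<0$.

If $s_\beta\alpha>0$, then this root gives a step from $s_\beta x$ to $s_\beta y$. If $x^{-1}s_\beta\alpha<0$, then $\alpha$ gives a step from $s_\beta x$ to $s_\alpha s_\beta x=s_{\beta'}y$. Both are excluded by our assumption, so $f(\beta):=-s_\beta\alpha$ lies in $\Gamma_x$. Since $f(\beta')=f(\beta)'$, we have $f(L)\subset L$. Moreover
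\begin{equation}\label{eq:f}
f(\beta)+\alpha=\pr{\beta^\vee}{\alpha}\beta ,
\end{equation}
and the coefficient is positive because $f(\beta)$, $\alpha$ and $\beta$ are positive.

Take $\beta\in L\setminus\{\alpha\}$. It is linearly independent of $\alpha$. By \eqref{eq:f}, its iterates have the form $f^m(\beta)=a_m\beta-b_m\alpha$, with $a_m>0$ and $b_m/a_m$ strictly increasing. So $L$ is infinite, and $\alpha$ is interior by Lemma \ref{lem:outer}. Applying $j$ and $k$ to \eqref{eq:f} now shows that \emph{every} element of $L$ is interior.

Write $\beta=-\eta+j(\beta)\pi$ for $\beta\in L$. Then $\beta'=-\eta'+j(\beta')\pi$ with $\eta'=-s_\gamma\eta$. By \eqref{eq:Gamma}, each $\eta$ occurs for finitely many $\beta$, so infinitely many $\eta$ occur. An element of $W_0$ changes the sign of only finitely many roots. We may therefore choose $\beta$ so that $\eta$ and $\eta'$ have opposite signs and $w^{-1}$ preserves both signs. After exchanging $\beta$ and $\beta'$ if necessary, $\eta<0$ and $w^{-1}\eta'>0$.

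Let $t=\min(j(\beta),k(\beta'))$. By \eqref{eq:Gamma}, both $\beta-t\pi$ and $(\beta-t\pi)'=\beta'+t\pi$ lie in $\Gamma_x$, and hence in $L$. One of them is outer, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:general}
Let $A$ be symmetrizable, $x=X^\zeta w\in\hW$ and $\alpha\in\Gamma_x$. If $s_\alpha x$ is a cocover of $x$, then $\alpha$ is extreme. The converse holds if $\alpha$ is outer or $\zeta\in\pm\T$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:extreme}, $\alpha$ is extreme if and only if $L_{x,\alpha}=\{\alpha\}$. So Lemma \ref{lem:three} gives the first claim.

Now let $L_{x,\alpha}=\{\alpha\}$, and take any sequence of steps from $x$ to $s_\alpha x$. If $\alpha$ is outer, the two ends have the same norm, so all the steps are outer. By Lemma \ref{lem:outer}, each step lowers $\ls$ by at least $1$, and the total drop is $1$. So there is only one step. If $\zeta\in\T$, the same argument applies with $\ell$ and Theorem \ref{thm:MO}. If $\zeta\in-\T$, use inversion.
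\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
At nonzero level, $\zeta\in\pm\T$. At level zero, the roots $\alpha\pm r_0\delta$ have the same $j$ and $k$ as $\alpha$, so no interior root is extreme. In both cases Proposition \ref{prop:general} gives the statement on cocovers. For $\alpha\in\Gamma_x^+$, the definitions give
\[
L_{s_\alpha x,\alpha}=\{\beta\in\Gamma_x^+:-s_\alpha\beta\in\Gamma_x^+\}.
\]
The statement on covers follows from this and Lemma \ref{lem:extreme}.
\end{proof}

\begin{ex}
Welch's example of a corner that gives no cocover is $\alpha=\alpha_1-2\delta+\pi$ for $x=X^{\alpha_1+\alpha_2+\delta+\Lambda_0}Y^{\alpha_2}$ in type $\widetilde A_2$, with roots and coroots identified. This root is not extreme, since it is the sum of $\alpha_1+\alpha_2-3\delta+\pi$ and $-\alpha_2+\delta$, which both lie in $\Gamma_x$.
\end{ex}

\subsection{Quantum Bruhat Graphs}

For regular elements of level zero, the classification takes the same shape as Welch's. Let $2\rho_{\fin}$ be the sum of the positive finite roots. The length conditions below say that $vs_\nu\to v$ or $u\to us_\nu$ is an edge of the quantum Bruhat graph of $W_{\fin}$.

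\begin{cor}\label{cor:qbg}
In untwisted type, let $x=X^\zeta Y^\lambda\bar w$ have level zero. Suppose that $v\in W_{\fin}$ satisfies $\pr{\zeta}{v\nu}>0$ for all $\nu\in\Phi_{\fin}^+$, and put $u=\bar w^{-1}v$. The cocovers of $x$ are the elements $s_\alpha x$, where $\alpha=-v\nu+r\delta+j\pi$ with $\nu\in\Phi_{\fin}^+$, in the following four cases:
\begin{enumerate}
\item $j=0$, $r=0$ and $\ell(v)=\ell(vs_\nu)+1$;
\item $j=0$, $r=1$ and $\ell(v)=\ell(vs_\nu)+1-\pr{\nu^\vee}{2\rho_{\fin}}$;
\item $j=\pr{\zeta}{v\nu}$, $r=\pr{\lambda}{v\nu}$ and $\ell(us_\nu)=\ell(u)+1$;
\item $j=\pr{\zeta}{v\nu}$, $r=\pr{\lambda}{v\nu}-1$ and $\ell(us_\nu)=\ell(u)+1-\pr{\nu^\vee}{2\rho_{\fin}}$.
\end{enumerate}
\end{cor}

\begin{proof}
Here $R=v\Phi_{\fin}^++\Z\delta$. The roots $v\nu+\Z\delta$ contribute $\pr{\lambda}{v\nu}+[v\nu<0]-[u\nu<0]$ to \eqref{eq:small}, so
\[
\ls(x)=\pr{v^{-1}\lambda}{2\rho_{\fin}}+\ell(v)-\ell(u).
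\]
By Theorem \ref{thm:class} and its proof, the cocovers come from the outer roots that lower $\ls$ by exactly $1$. For each $\nu>0$ the outer roots form two rays, and only their endpoints can be extreme.

The endpoint with $j=0$ has $r=e$, where $e=[v\nu>0]$. Its step changes $(v^{-1}\lambda,v,u)$ into $(v^{-1}\lambda-e\nu^\vee,vs_\nu,u)$. The endpoint with $k=0$ has $r=\pr{\lambda}{v\nu}-e$, where now $e=[u\nu<0]$. Its step changes the triple into $(v^{-1}\lambda-e\nu^\vee,v,us_\nu)$. Setting the drop in $\ls$ equal to $1$ gives the four length conditions, and each condition forces the matching value of $e$.
\end{proof}

\subsection{Beyond Affine Type}

Two things prevent Theorem \ref{thm:class} from holding for every $A$.

\begin{thm}\label{thm:sym}
The preorder on $\hW$ is a partial order if and only if $A$ is symmetrizable.
\end{thm}

\begin{proof}
One direction is Proposition \ref{prop:order}. For the other, let $J$ be a connected component of the Dynkin diagram that is not symmetrizable. Start with a simple root in $J$, and apply each other simple reflection of $J$ once, always at a node adjacent to an earlier one. This produces a root with
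\[
\gamma=\sum_{i\in J}c_i\alpha_i,\qquad\gamma^\vee=\sum_{i\in J}k_i\alpha_i^\vee,\qquad c_i,k_i>0 .
\]
Put $b_{ih}=k_ic_ha_{ih}-k_hc_ia_{hi}$. These numbers do not all vanish, since otherwise the matrix $\bigl((k_i/c_i)a_{ih}\bigr)$ would be symmetric.

Number $J$ as $1,\dots,m$, and put $B=\sum_{i<h}b_{ih}$. Exchanging consecutive nodes $i,h$ changes $B$ by $\pm2b_{ih}$, and reversing the numbering negates $B$. So we may choose the numbering to make $B<0$.

Fix a small rational $\varepsilon>0$. Choose $\zeta_0\in X\otimes\mathbb Q$ with
$\pr{\zeta_0}{\alpha_h}=\varepsilon+k_h+\sum_{i<h}k_ia_{ih}$ for $h\in J$,
and put $\zeta_h=\zeta_{h-1}-k_h\alpha_h^\vee$. Then
\[
0<k_h<\pr{\zeta_{h-1}}{\alpha_h},\qquad \zeta_0=\zeta_m-(-\gamma)^\vee .
\]
Expanding $\pr{\gamma^\vee}{\gamma}=2$ gives $\pr{\zeta_0}{\gamma}=1+B/2+\varepsilon\sum c_h$. This is less than $1$ for small $\varepsilon$, and so $1<\pr{\zeta_m}{-\gamma}$.

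Multiply all weights and step sizes by a large integer $M$ that clears denominators. Lemma \ref{lem:two} then applies to each of the $m+1$ moves and gives
$X^{M\zeta_0}\ge X^{M\zeta_1}\ge\dots\ge X^{M\zeta_m}\ge X^{M\zeta_0}$.
As $\zeta_1\neq\zeta_0$, antisymmetry fails.
\end{proof}

\begin{thm}\label{thm:counter}
Let $X$ be the coweight lattice of
\[
A=\begin{pmatrix}2&-1&0&0\\-1&2&-10&-10\\0&-10&2&-2\\0&-10&-2&2\end{pmatrix},
\]
and record weights by their pairings with $\alpha_1,\dots,\alpha_4$. Let $\zeta=(43,19,7,-7)$, $x=X^\zeta s_1$ and $\alpha=-\alpha_1+42\pi$. Then $\alpha$ is extreme in $\Gamma_x$, but $s_\alpha x=X^{\zeta-\alpha_1^\vee}$ is not a cocover of $x$.
\end{thm}

\begin{proof}
Starting from $x$, apply \eqref{eq:step} nine times as follows.
\[
\begin{array}{c|c|c|c}
\gamma&j&k&\text{new weight}\\ \hline
\alpha_2&19&0&(43,19,7,-7)\\
-\alpha_3-2\alpha_4&6&1&(43,-11,5,-5)\\
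-\alpha_3-2\alpha_4&4&1&(43,-41,3,-3)\\
\alpha_1+\alpha_2&1&1&(42,-42,13,7)\\
\alpha_4&5&2&(42,-22,17,3)\\
\alpha_4&1&2&(42,-2,21,-1)\\
-\alpha_2&1&1&(41,0,11,-11)\\
\alpha_3&10&1&(41,10,9,-9)\\
\alpha_3&8&1&(41,20,7,-7)
\end{array}
\]
The first row is a step because $s_1\alpha_2>0$, and the other rows are interior steps. The vectors $k\gamma^\vee$ add up to $\alpha_1^\vee$, and the reflections multiply to $s_2s_{\alpha_1+\alpha_2}s_2=s_1$. So the sequence ends at $s_\alpha x$, which is therefore not a cocover.

To see that $\alpha$ is extreme, let $\Omega$ be the set of real weights $(a,b,\pm7,\mp7)$ such that $b$ and $a+b$ lie in a common interval $[19,62]+70m$ with $m\in\Z$. Then $b$ and $a+b$ have the same sign and absolute value at least $8$. The set $\Omega$ contains the segment from $\zeta$ to $s_1\zeta$. It is stable under $W'=\langle s_1,s_3,s_4\rangle$, because $s_1$ exchanges $b$ with $a+b$, while $s_3$ and $s_4$ shift both by $\pm70$ and negate the last two entries.

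We claim that $\pr\xi\theta\ne0$ for every $\xi\in\Omega$ and every positive real root $\theta=\sum c_i\alpha_i\neq\alpha_1$. If $c_2=0$, then $c_1=0$ and $c_3-c_4=\pm1$, so $\pr\xi\theta=\pm7$. If $c_2>0$, the orbit $W'\theta$ consists of positive roots, and we may assume that $\theta$ has minimal height in it. Then $\pr{\alpha_i^\vee}{\theta}\le0$ for $i\ne2$. Since $\sum c_i\pr{\alpha_i^\vee}{\theta}=2$, we get $\pr{\alpha_2^\vee}{\theta}>0$. Hence $2c_1\le c_2$ and $5(c_3+c_4)<c_2$, and
\[
|\pr\xi\theta|=|c_1(a+b)+(c_2-c_1)b\pm7(c_3-c_4)|\ge8c_2-7(c_3+c_4)>0 .
\]

Now let $\beta=-\theta+p\pi\in L_{x,\alpha}$. Applying \eqref{eq:Gamma} to $\beta$ and $\beta'$ gives $\pr\zeta\theta\ge0\ge\pr{s_1\zeta}{\theta}$. By the claim, $\theta=\alpha_1$. Then $k(\beta)+k(\beta')=2$, and neither term is zero because $s_1\alpha_1<0$. So $\beta=\alpha$, and Lemma \ref{lem:extreme} applies.
\end{proof}

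\section{Counting Cocovers}

Throughout this section, $A$ is of untwisted affine type.

\begin{thm}\label{thm:count}
An element of $\hW$ of level $l$ has at most $\min(|l|+1,3)\,|\Phi_{\fin}|$ cocovers and at most that many covers. If $\Phi_{\fin}$ is simply laced, each bound is attained for every $l\in\Z$. If not, neither is attained for any $l\ne0$.
\end{thm}

By Theorem \ref{thm:class}, we must count the extreme elements of $\Gamma=\Gamma_x$ and of $\Gamma=\Gamma_x^+$. By inversion we may assume $l\ge0$. We use the graphs and corners of \cite{W}, an approach that Welch credits to a suggestion of Muthiah. The bound comes from treating opposite finite roots together.

\subsection{Graphs}

Let $x=X^\zeta w$ have level $l>0$, with $w=Y^\lambda\bar w$. For $\nu\in\Phi_{\fin}$ put
\[
a_\nu=\pr\zeta\nu-\tfrac l2\sgn(\nu),\qquad b_\nu=\pr\zeta\nu-l\pr\lambda\nu-\tfrac l2\sgn(\bar w^{-1}\nu).
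\]
Consider the roots $-\gamma+j\pi$ with $\gamma=\nu+r\delta$. They satisfy $j+k=\pr\zeta\nu+lr$. We have $\gamma<0$ exactly when $j+k<a_\nu$, and $w^{-1}\gamma>0$ exactly when $j+k>b_\nu$. Equality never occurs in either comparison. Define coordinates $(p,q)$ and parameters by
\[
\begin{array}{c|c|c|c}
\Gamma&(p,q)&\epsilon&(a,b,c)\\ \hline
\Gamma_x&(j,k)&1&(a_\nu,\ b_\nu,\ \pr\zeta\nu)\\
\Gamma_x^+&(-k,j)&-1&(b_\nu,\ -a_\nu,\ -\pr\zeta\nu).
\end{array}
\]
By \eqref{eq:step}, in both cases the roots of $\Gamma$ of this form correspond bijectively to the points of the \textbf{graph}
\[
S_\nu=\{(p,q)\in\Z_{\ge0}^2 : p+\epsilon q\equiv c \bmod l,\quad q<a\text{ if }p=0,\quad p>b\text{ if }q=0\}.
\]
Replacing $\nu$ with $-\nu$ negates $a$, $b$ and $c$.

\subsection{Corners}

A \textbf{corner} is a point of $S_\nu$ that is not the midpoint of two other points of $S_\nu$. Every extreme root gives a corner.

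\begin{lem}\label{lem:corners}
Every corner of $S_\nu$ is of one of the following types:
\begin{enumerate}
\item[(i)] an endpoint of the segment $S_\nu\cap\{p=0\}$, which is empty unless $a>0$;
\item[(ii)] the endpoint of the ray $S_\nu\cap\{q=0\}$;
\item[(iii)] a point $(1,q)$ with $1\le q\le l$ and $q+\epsilon>a$;
\item[(iv)] a point $(p,1)$ with $1\le p\le l$ and $p+\epsilon<b$.
\end{enumerate}
There is at most one point of type \textup{(iii)} and at most one of type \textup{(iv)}. Type \textup{(iv)} requires $b>0$.
\end{lem}

\begin{proof}
Corners on the axes have type (i) or (ii). Let $(p,q)$ be a corner with $p,q\ge1$. The points $(p,q)\pm(1,-\epsilon)$ lie in $\Z_{\geq 0}^2$ and satisfy the congruence, so one of them violates a condition on an axis. This means that $p=1$ and $q+\epsilon>a$, or that $q=1$ and $p+\epsilon<b$. Considering $(p,q)\pm(l,0)$ and $(p,q)\pm(0,l)$ shows that $p,q\le l$. The congruence gives the uniqueness.
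\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:count}]
We show that each pair $\pm\nu$ accounts for at most $2\min(l+1,3)$ extreme roots.

\emph{Case $l\ge2$.} Suppose $S_\nu$ has a corner $(1,q)$ of type (iii). Any $(0,q')\in S_\nu$ has $0\le q'<q+\epsilon\le l+1$ and $q'\equiv q+\epsilon \bmod l$, so $q'=q+\epsilon-l$. Hence types (i) and (iii) together give at most two corners, and at most one if $a\le0$. Types (ii) and (iv) together give at most two corners, and at most one if $b\le0$. Since $a$ and $b$ change sign with $\nu$, the total for $\pm\nu$ is at most $3+3$.

\emph{Case $l=1$.} Now $a,b\in\frac12+\Z$. The only possible corner off the axes is $(1,1)$. It requires $(0,1),(1,0)\notin S_\nu$, that is, $a<1<b$. Choose the sign of $\nu$ so that $a>0$. Then $S_{-\nu}$ has no corner of type (i).

If $b<0$, the origin of $S_\nu$ has both types (i) and (ii), so each of the two graphs has at most two corners. If $b>0$, then $S_{-\nu}$ has only one corner. In that case $S_\nu$ has at most three, because its segment is empty when $a<1$.

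\emph{Case $l=0$.} Here $j+k=\pr\zeta\nu$ does not depend on $r$, and roots with $jk\ne0$ are not extreme. Suppose $\pr\zeta\nu\neq0$. The sign required of $k$ allows $j=0$ for only one of $\pm\nu$, and then $r$ ranges over a ray. The same holds with $j$ and $k$ exchanged. So there are at most two extreme roots.

Suppose $\pr\zeta\nu=0$. The remaining roots have $j=k=0$. For $\Gamma_x^+$ they form one ray for each of $\pm\nu$. For $\Gamma_x$ they are given by
\[
-\pr\lambda\nu-\tfrac12\sgn(\bar w^{-1}\nu)<r<-\tfrac12\sgn(\nu),
\]
and this interval is nonempty for at most one of $\pm\nu$. Again there are at most two extreme roots.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{thm:count} in simply laced type]
By Lemma \ref{lem:extreme}, a root $\alpha\in\Gamma$ that is not extreme satisfies $\pr{\alpha^\vee}{\beta}\alpha=\beta+\beta'$ with $\beta,\beta'\in\Gamma\setminus\{\alpha\}$. The coefficient is $1$ or $2$. So $\alpha$ is either a sum of two roots of $\Gamma$ or a midpoint of two roots of $\Gamma$ with the same finite part.

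Let $w_\circ$ be the longest element of $W_{\fin}$ and let $\mu=2\sum_{\nu>0}\nu^\vee$. Put $H(\nu)=\pr\mu\nu$, which is four times the height of $\nu$. For $l>0$, take
\[
x=X^{l(\Lambda_0+\mu)}w_\circ\ \text{ for }\Gamma_x,\qquad x=X^{l(\Lambda_0-\mu)}Y^{-2\mu}\ \text{ for }\Gamma_x^+ .
\]
In both cases $c\equiv0$, $a=l(H(\nu)-\frac12\sgn\nu)$ and $b=l(H(\nu)+\frac12\sgn\nu)$. The points of $S_\nu$ on the axes are therefore
\begin{equation}\label{eq:axes}
(0,ml)\text{ with }1\le m\le H(\nu)-1,\qquad (ml,0)\text{ with }m\ge\max(1,H(\nu)+1).
\end{equation}
These sets have three endpoints if $\nu>0$ and one if $\nu<0$.

If a point on an axis is a sum or a midpoint, then both terms lie on that axis. So the endpoints are not midpoints. Since $H$ is additive, a sum of two points on the first axis has $2\le m\le H(\nu)-2$. A sum on the second axis has $m\ge\max(2,H(\nu)+2)$. So all the endpoints are extreme, and we have $2|\Phi_{\fin}|$ extreme roots.

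For $l\ge2$ we find one more in each graph. If $\epsilon=1$, take $(l-1,1)$ for $\nu>0$ and $(1,l-1)$ for $\nu<0$. If $\epsilon=-1$, take $(1,1)$. No graph contains the origin, so the minimum of $p+q$ over all graphs is $l$ in the first case and $2$ in the second. Our point attains this minimum, so it is not a sum. By \eqref{eq:axes}, it is an endpoint of the segment of $S_\nu$ on which the minimum is attained, so it is not a midpoint. This gives $3|\Phi_{\fin}|$ extreme roots.

For $l=0$, take $x=Y^\mu w_\circ$ for cocovers. Then $\Gamma_x$ consists of the roots $-\nu+m\delta$ with $1\le m\le H(\nu)-1$. For covers take $x=Y^{-\mu}w_\circ$. Then the roots of $\Gamma_x^+$ with $j=0$ are the $\nu+m\delta$ with $m\ge\max(1,H(\nu)+1)$. These are the two patterns in \eqref{eq:axes}, and the same argument gives $|\Phi_{\fin}|$ extreme roots in each case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count} in the other types]
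Let $l>0$. The upper bound was a bound on the number of corners, and the point of type (ii) is always a corner. It suffices to find one such point that is not extreme.

Choose $v$ with $\zeta=v\zeta_+$. It is determined up to the finite stabilizer of $\zeta_+$. The roots of $\Gamma_x$ with $q=0$ correspond linearly to the $\gamma\in v\Phi_0^+\cap w\Phi_0^+$, where $v$ is chosen as long as possible. Those of $\Gamma_x^+$ correspond to the $-\gamma\in v\Phi_0^+\cap\Phi_0^+$, where $w^{-1}v$ is chosen as short as possible. View affine roots as affine functions, with $\delta=1$. In either case we obtain the affine roots that are positive at two points $z_1,z_2$, each inside an alcove. We may take $z_2-z_1$ to be regular.

In the positive system $\{\nu:\pr{z_2-z_1}{\nu}>0\}$, choose adjacent simple roots $\nu_1$ (short) and $\nu_2$ (long). Then $\nu_3=\nu_1+\nu_2$ and $\nu_4=2\nu_1+\nu_2$ are roots. The endpoint of the ray over $\nu_i$ is the root $m_i\in\nu_i+\Z\delta$ with $0<m_i(z_1)<1$. Hence
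\[
m_1+m_2\in\{m_3,\ m_3+\delta\},\qquad m_1+m_3\in\{m_4,\ m_4+\delta\}.
\]
If $m_3$ and $m_4$ were both extreme, the second alternative would hold each time. But then $2m_3=m_2+m_4$, so $m_3$ would not be extreme.
\end{proof}

\subsection{Intervals}

\begin{thm}\label{thm:int}
\leavevmode
\begin{enumerate}
\item Let $y\le x$ in $\hW$. The interval $[y,x]$ is infinite if and only if $x$ has level zero and $y\notin W_{\aff}xW_{\aff}$.
\item Let $M(d)$ be the supremum of $|[y,x]|$ over intervals of positive level with $\ell(x)-\ell(y)\le d$. There is a constant $C$, depending only on $\Phi_{\fin}$, such that
\[
\Bigl(\frac{d}{12n+4}\Bigr)^{3n+1}\le M(d)\le C\,d^{3n+1}\qquad\text{for all }d\ge1 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) If sequences of steps from $x$ to $y$ have bounded length, then each element of $[y,x]$ is reached from $x$ through boundedly many cocovers, and $[y,x]$ is finite. At nonzero level, such a bound comes from Theorem \ref{thm:MO} and inversion. If $y\in W_{\aff}xW_{\aff}$, then $x$ and $y$ have the same norm, so all steps are outer and $\ls$ gives the bound.

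In the remaining case, every sequence from $x$ to $y$ contains an interior step, because outer steps preserve the double coset. At level zero an interior root is not extreme, so Lemmas \ref{lem:extreme} and \ref{lem:three} replace that step with three. Hence $[y,x]$ contains arbitrarily long chains.

(2) \emph{Upper bound.} Write $x=vX^\xi u^{-1}$ with $\xi$ dominant of level $l>0$. Let $\alpha=-\gamma+j\pi$ give a cocover, and put $\theta=v^{-1}\gamma$. Then $j+k=\pr\xi\theta$ and $w^{-1}\gamma=u\theta$, and
\begin{equation}\label{eq:vu}
s_\alpha x=vs_\theta X^{\xi-j\theta^\vee}u^{-1}=vX^{\xi-k\theta^\vee}(us_\theta)^{-1}.
\end{equation}
Call $\nu+r\delta$ \emph{small} if $|r|\le3$. Since $|\pr\xi\nu|\le l$ for all $\nu\in\Phi_{\fin}$, every $\eta\in\Phi_0$ with $0\le\pr\xi\eta\le l+1$ is small. We go through the types in Lemma \ref{lem:corners}.
\begin{itemize}
\item In type (i), $j=0$, and either $\pr\xi\theta\le l$ or $\gamma<0<\gamma+\delta$. So $\theta$ or $v\theta$ is small. The step replaces $v$ with $vs_\theta=s_{v\theta}v$.
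\item In type (ii), $k=0$, and in the same way $\theta$ or $u\theta$ is small. The step replaces $u$ with $us_\theta=s_{u\theta}u$.
\item In types (iii) and (iv), $\pr\xi\theta\le l+1$, so $\theta$ is small. The step multiplies $v$ or $u$ by $s_\theta$ and replaces $\xi$ with $\xi-\theta^\vee$.
\end{itemize}
In the last case we must restore dominance. We have $\pr{\theta^\vee}{\eta}\le3$ for all $\eta\in\Phi_0$. So the positive roots on which $\xi-\theta^\vee$ is negative are small, and its values on them are at least $-3$. Reflecting in a simple root with negative value removes one such root, keeps the other negative values, and adds at most three copies of a simple coroot. Thus $\xi-\theta^\vee=z\xi'$ with $\xi'$ dominant and with $\ell(z)$ and $\xi'-\xi$ bounded. We absorb $z$ into $v$ and $u$.

So there are finite sets $E\ni1$ in $W_{\aff}$ and $E'\ni0$ in the affine coroot lattice, depending only on $\Phi_{\fin}$, with the following property. Every cocover of $x$ is $v'X^{\xi'}u'^{-1}$ with $\xi'$ dominant, $v'\in EvE$, $u'\in EuE$ and $\xi'-\xi\in E'$.

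After at most $d$ cocovers there are $O(d^{n+1})$ possibilities for $\xi'$. The translation part of an element of $E^dvE^d$ lies within $O(d)$ of the $W_{\fin}$-orbit of that of $v$. So there are $O(d^n)$ possibilities for $v'$, and likewise for $u'$.

\emph{Lower bound.} Let $m=\lfloor d/(12n+4)\rfloor$. Consider the elements $Y^{\lambda'}X^{\xi'}Y^{-\kappa'}$ with
\[
\lambda'=\lambda-2\sum_{i=1}^np_i\alpha_i^\vee,\qquad \xi'=\xi-2\sum_{i=0}^nq_i\alpha_i^\vee,\qquad\kappa'=\kappa+2\sum_{i=1}^nr_i\alpha_i^\vee,
\]
where all $3n+1$ parameters range over $\{0,\dots,m\}$. Choose $\lambda,\kappa,\xi$ so dominant that $\lambda'$ and $\kappa'$ always pair to at least $4$ with $\alpha_1,\dots,\alpha_n$, and $\xi'$ does so with $\alpha_0,\dots,\alpha_n$. The elements are distinct because $\xi'$ is regular and dominant. By \eqref{eq:regular} and $\ell(Y^{\lambda'})=\pr{\lambda'}{2\rho_{\fin}}$, raising one parameter by $1$ lowers the length by $4$.

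Raising a parameter also moves down in the order. For $q_i$ this is Lemma \ref{lem:two}. The same lemma, applied to the finite root datum, gives $Y^{\lambda'-2\alpha_i^\vee}<Y^{\lambda'}$ and $Y^{\kappa'}<Y^{\kappa'+2\alpha_i^\vee}$ in $W_{\aff}$. It remains to note that $vX^{\xi'}u^{-1}$ is increasing in $v$ and decreasing in $u$. Indeed, for $\theta>0$, formula \eqref{eq:vu} describes a step with $j=0$ if $v\theta<0$, and a step with $k=0$ if $u\theta>0$.

So all $(m+1)^{3n+1}$ elements lie in one interval, whose length is $(12n+4)m\le d$.
\end{proof}

In particular, for fixed $\Phi_{\fin}$ and $d$, the intervals of positive level and length $d$ fall into finitely many isomorphism types. For affine Weyl groups this is proved in \cite{BG}.

\subsection*{Further Work}

We have not found the exact maximum number of cocovers when $\Phi_{\fin}$ is not simply laced. In indefinite symmetrizable type, Proposition \ref{prop:general} leaves open which interior extreme roots give cocovers when the weight lies outside $\pm\T$. Theorem \ref{thm:counter} shows that some further condition is needed there.

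\begin{thebibliography}{BKP}

\bibitem[BG]{BG} G.~T. Barkley and C. Gaetz, \emph{Bounded Bruhat intervals and affine Coxeter groups}, arXiv:2606.16894.

\bibitem[BKP]{BKP} A. Braverman, D. Kazhdan and M. Patnaik, \emph{Iwahori--Hecke algebras for $p$-adic loop groups}, Invent. Math. \textbf{204} (2016), 347--442.

\bibitem[D1]{D1} M. Dyer, \emph{Hecke algebras and shellings of Bruhat intervals II: twisted Bruhat orders}, Contemp. Math. \textbf{139} (1992), 141--165.

\bibitem[D2]{D2} M. Dyer, \emph{Bruhat intervals, polyhedral cones and Kazhdan--Lusztig--Stanley polynomials}, Math. Z. \textbf{215} (1994), 223--236.

\bibitem[HP]{HP} A. H\'ebert and P. Philippe, \emph{Quantum roots for Kac--Moody root systems and finiteness properties of the Kac--Moody affine Bruhat order}, arXiv:2405.12559.

\bibitem[K]{K} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

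\bibitem[LS]{LS} T. Lam and M. Shimozono, \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}, Acta Math. \textbf{204} (2010), 49--90.

\bibitem[Mi]{Mi} E. Mili\'cevi\'c, \emph{Maximal Newton points and the quantum Bruhat graph}, arXiv:1606.07478.

\bibitem[M]{M} D. Muthiah, \emph{On Iwahori--Hecke algebras for $p$-adic loop groups: double coset basis and Bruhat order}, Amer. J. Math. \textbf{140} (2018), 221--244.

\bibitem[MO]{MO} D. Muthiah and D. Orr, \emph{On the double-affine Bruhat order: the $\varepsilon=1$ conjecture and classification of covers in ADE type}, Algebr. Comb. \textbf{2} (2019), 197--216.

\bibitem[P]{P} P. Philippe, \emph{Grading of affinized Weyl semi-groups of Kac--Moody type}, arXiv:2306.04514.

\bibitem[S]{S} F. Schremmer, \emph{Affine Bruhat order and Demazure products}, arXiv:2205.02633.

\bibitem[W]{W} A. Welch, \emph{Double affine Bruhat order}, arXiv:1911.07235. See also \emph{Classification of cocovers in the double affine Bruhat order}, Electron. J. Combin. \textbf{29} (2022), no.~4, P4.7.

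\end{thebibliography}

\end{document}
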